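\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\allowdisplaybreaks

\begin{document}

\title{Multilevel Diversity Coding with Regeneration:\\ A Short Converse for the MBR Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shao, Liu and Tian proved two outer bounds for multilevel diversity coding with regeneration, which together show that separate coding is optimal at the minimum-bandwidth-regeneration (MBR) point. We give a short, self-contained proof of both bounds at full strength. The exchange lemmas, which make up most of the original proof, are replaced by one application of the subadditivity of entropy.
\end{abstract}

\begin{IEEEkeywords}
Distributed storage, exact repair, multilevel diversity coding, outer bounds
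\end{IEEEkeywords}

\section{Introduction}
A distributed storage system may have to protect its contents at several levels of reliability while keeping repairs cheap. Tian and Liu \cite{TL} modeled this as $(n,d)$ multilevel diversity coding with regeneration (MLDR). Independent uniform messages $M_1,\ldots,M_d$, where $M_k$ has $B_k$ bits, are encoded into $n>d$ nodes holding $\alpha$ bits each, subject to two conditions: (i) \textbf{Reconstruction}: every set of $k$ nodes determines $M_k$, for $k=1,\ldots,d$; (ii) \textbf{Regeneration}: the content of a node can be rebuilt exactly by any $d$ other nodes, called helpers, each of which sends $\beta$ bits computed from its own content. Dividing $\alpha$, $\beta$ and $B_k$ by $B_1+\cdots+B_d$ gives the normalized parameters $\bar\alpha$, $\bar\beta$ and $\bar B_k$. The pair $(\bar\alpha,\bar\beta)$ is {\em achievable} for $(\bar B_1,\ldots,\bar B_d)$ if these numbers are the normalized parameters of a code, or a limit of such parameters.

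{\em Separate coding} stores each $M_k$ with its own $(n,k,d)$ exact-repair regenerating code \cite{Dimakis,RSK}, that is, an MLDR code in which all other messages are empty. If the $k$th code operates at $(\bar\alpha_k,\bar\beta_k)$, the whole system operates at
\begin{align}
(\bar\alpha,\bar\beta)=\sum_{k=1}^{d}\bar B_k\,(\bar\alpha_k,\bar\beta_k).\label{eq:SC}
\end{align}
Tian and Liu \cite{TL} showed that mixing the messages can do strictly better, though not at the minimum-storage point. The other end of the tradeoff is the MBR point, where $\bar\beta$ is least and, subject to that, $\bar\alpha$ is least.

Shao, Liu and Tian \cite{SLT} proved that separate coding is optimal there too, by means of the two bounds in Theorem~\ref{thm} below. Their proof rests on two ``exchange'' lemmas. Each is proved by cutting a set of helpers into equal blocks and a remainder, running an induction over the blocks, and applying Han's inequality \cite{Han} to the remainder. Two further inductions then give the bounds. With Shen, they later added secrecy constraints \cite{SLTS17,SLTS18}. When there is no eavesdropper, \cite{SLTS17} yields the first bound and a weaker form of the second, and \cite{SLTS18} yields both. These proofs again depend on an exchange lemma, in a more general form. Recently Tian \cite{Tian26} found the entire tradeoff when $M_d$ is the only message; that result does not cover several levels.

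In this paper we prove Theorem~\ref{thm} without any exchange lemma. The idea is that, in a symmetrical code, each of $m$ unseen helpers holds at least a fraction $1/m$ of what is still unknown about the repair data of a node. The uncertainty {\em per unseen helper} therefore cannot increase as nodes are revealed. The one estimate needed for both bounds then comes down to the fact that the last term of a nonincreasing sequence is at most a weighted mean of its terms.

The frame of the argument is borrowed. Peeling off the messages one level at a time goes back to Roche, Yeung and Hau \cite{RYH}. The quantity $\gamma_k$ below and the statement of Proposition~\ref{prop} appear, in an equivalent form, in \cite[Prop.~2]{SLT}, and the summation that gives the second bound follows \cite[Prop.~3]{SLTS18}. Ye, Liu, Shum and Yeung \cite{YLSY} use chain-rule expansions of repair data, with per-helper estimates similar in kind to Lemma~\ref{lem}, for secure codes with one message. Our contribution is the direct proof of the proposition in Section~\ref{sec:prop}, together with the observation that this proposition alone gives both bounds.

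{\em Notation}. We write $[i:j]$ for the set of integers from $i$ to $j$, and $X^{(k)}$ for $(X_1,\ldots,X_k)$, with $X^{(0)}$ empty. The constants are those of \cite{SLT}: $J_m:=m(m+1)/2$ and, for $k\in[1:d]$,
\begin{align}
\frac{1}{T_{d,k}}:=\sum_{i=1}^{k}(d+1-i)=J_d-J_{d-k}.\label{eq:T}
\end{align}

\section{Main Results}
\begin{thm}[Shao, Liu and Tian]\label{thm}
Let $n>d\geq 1$. If $(\bar\alpha,\bar\beta)$ is achievable for $(\bar B_1,\ldots,\bar B_d)$ in the $(n,d)$ MLDR problem, then
\begin{align}
\bar\beta&\geq\sum_{k=1}^{d}T_{d,k}\bar B_k,\label{eq:B1}\\
\bar\alpha+J_{d-1}\bar\beta&\geq J_d\sum_{k=1}^{d}T_{d,k}\bar B_k.\label{eq:B2}
\end{align}
\end{thm}

Let $b$ denote the right-hand side of \eqref{eq:B1}. By the theorem, $\bar\beta\geq b$, and $\bar\beta=b$ forces $\bar\alpha\geq(J_d-J_{d-1})b=db$. For all $1\leq k\leq d<n$, the product-matrix construction \cite{RSK} gives an $(n,k,d)$ exact-repair regenerating code with $(\bar\alpha_k,\bar\beta_k)=(dT_{d,k},T_{d,k})$. Using these codes in \eqref{eq:SC} gives the following.

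\begin{coro}
The MBR point of the MLDR problem is $(db,b)$, and separate coding attains it.
\end{coro}

\subsection{Proof of Theorem~\ref{thm} via a Single Peeling Argument}
The bounds are preserved under limits and scaling, so it suffices to prove them for the unnormalized parameters of a code. Discarding all but $d+1$ nodes leaves an MLDR code, so we take $n=d+1$.

Let $W_k$ be the content of node $k$, let $S_{j,k}$ be what node $j$ sends to repair node $k$, and let
\begin{align*}
R_k:=\{S_{j,k}:j\neq k\}
\end{align*}
be all the repair data of node $k$. Thus $R_k$ determines $W_k$, $W_j$ determines $S_{j,k}$, and $W^{(k)}$ determines $M^{(k)}$.

As in \cite{Tian14}, we may assume that the code is {\em symmetrical}: permuting the node labels changes no joint entropy of messages, contents and repair data. Indeed, run $n!$ copies of the code on independent messages, one for each labeling of the nodes. This multiplies $\alpha$, $\beta$ and every $B_k$ by $n!$, and turns each joint entropy into a sum over all labelings. Note that a permutation $\pi$ of the labels carries $R_k$ to $R_{\pi(k)}$.

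Define $\gamma_0:=\beta$ and
\begin{align*}
\gamma_k:=T_{d,k}H(R^{(k)}|M^{(k)}),\qquad k\in[1:d].
\end{align*}
One may think of $\gamma_k$ as the bandwidth per helper that remains after $k$ messages have been peeled off.

\begin{prop}[Cost of one more repair]\label{prop}
In a symmetrical MLDR code with $n=d+1$, every $k\in[1:d-1]$ satisfies
\begin{align}
H(R_{k+1}|R^{(k-1)},W_k)\leq(d-k)\gamma_k.\label{eq:P}
\end{align}
\end{prop}

We first deduce the theorem, and prove the proposition in Section~\ref{sec:prop}.

\begin{IEEEproof}[Proof of \eqref{eq:B1}]
For $k\in[1:d-1]$,
\begin{align*}
B_{k+1}+\frac{\gamma_{k+1}}{T_{d,k+1}}
&\stackrel{(a)}{=}H(R^{(k+1)}|M^{(k)})\\
&\stackrel{(b)}{\leq}\frac{\gamma_k}{T_{d,k}}+H(R_{k+1}|R^{(k-1)},W_k)\\
&\stackrel{(c)}{\leq}\frac{\gamma_k}{T_{d,k}}+(d-k)\gamma_k=\frac{\gamma_k}{T_{d,k+1}}.
\end{align*}
Step $(a)$ holds because $M_{k+1}$ is determined by $R^{(k+1)}$ and independent of $M^{(k)}$; $(b)$ uses the chain rule and the fact that $R_k$ determines $W_k$; and $(c)$ is \eqref{eq:P}. The resulting inequality also holds for $k=0$, where it reads $H(R_1)\leq d\beta$. Hence $\gamma_j\leq\gamma_{j-1}-T_{d,j}B_j$ for all $j\in[1:d]$, and summing gives
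\begin{align}
\gamma_k\leq\beta-\sum_{j=1}^{k}T_{d,j}B_j,\qquad k\in[1:d].\label{eq:peel}
\end{align}
Since $\gamma_d\geq0$, the case $k=d$ proves \eqref{eq:B1}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of \eqref{eq:B2}]
The variables $W_1,R_2,\ldots,R_d$ determine all the messages, so
\begin{align*}
\sum_{j=1}^{d}B_j&\leq H(W_1,R_2,\ldots,R_d)\\
&\stackrel{(a)}{=}H(W_1)+\sum_{k=1}^{d-1}H(R_{k+1}|R^{(k-1)},W_k)\\
&\stackrel{(b)}{\leq}\alpha+\sum_{k=1}^{d-1}(d-k)\Big(\beta-\sum_{j=1}^{k}T_{d,j}B_j\Big)\\
&=\alpha+J_{d-1}\beta-\sum_{j=1}^{d}J_{d-j}T_{d,j}B_j.
\end{align*}
Step $(a)$ is the chain rule, with the labels $1$ and $k$ swapped in the $k$th summand, and $(b)$ uses \eqref{eq:P} and \eqref{eq:peel}. Move the last sum to the left. By \eqref{eq:T}, the coefficient of $B_j$ becomes $1+J_{d-j}T_{d,j}=J_dT_{d,j}$, which proves \eqref{eq:B2}.
\end{IEEEproof}

\section{Proof of the Proposition}\label{sec:prop}
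Fix $k\in[1:d-1]$. For $i\in[1:k]$, put
\begin{align*}
Z_i:=(R^{(i-1)},M^{(k)}),\qquad a_i:=\frac{H(R_{k+1}|Z_i)}{d+1-i}.
\end{align*}
Swapping two labels in $[i:d+1]$ leaves the collection $Z_i$ unchanged.

\begin{lemma}[Revealing one helper]\label{lem}
For $i\in[1:k]$,
\begin{align}
H(R_{k+1}|Z_i,W_i)\leq(d-i)a_i.\label{eq:L}
\end{align}
\end{lemma}

\begin{IEEEproof}
The parts of $R_{k+1}$ sent by nodes $1,\ldots,i-1$ are determined by $Z_i$. The other $d+1-i$ parts, among them $S_{i,k+1}$, have equal entropies given $Z_i$, as one sees by swapping their senders. Subadditivity therefore gives $H(S_{i,k+1}|Z_i)\geq a_i$. Since $W_i$ determines $S_{i,k+1}$,
\begin{align*}
H(R_{k+1}|Z_i,W_i)&\leq H(R_{k+1}|Z_i,S_{i,k+1})\\
&=H(R_{k+1}|Z_i)-H(S_{i,k+1}|Z_i),
\end{align*}
which is at most $(d+1-i)a_i-a_i$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop}]
For $i<k$, $Z_{i+1}$ determines $(Z_i,W_i)$, so the left-hand side of \eqref{eq:L} is at least $H(R_{k+1}|Z_{i+1})=(d-i)a_{i+1}$. Hence $a_1\geq\cdots\geq a_k$, and
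\begin{align*}
\gamma_k&\stackrel{(a)}{=}T_{d,k}\sum_{i=1}^{k}H(R_i|Z_i)\\
&\stackrel{(b)}{=}T_{d,k}\sum_{i=1}^{k}(d+1-i)a_i\stackrel{(c)}{\geq}a_k.
\end{align*}
Step $(a)$ is the chain rule; $(b)$ swaps the labels $i$ and $k+1$ in the $i$th summand; and $(c)$ holds because the weights sum to one by \eqref{eq:T}. Finally, $(R^{(k-1)},W_k)$ determines $W^{(k)}$ and hence $M^{(k)}$. So \eqref{eq:L} with $i=k$ gives
\begin{align*}
H(R_{k+1}|R^{(k-1)},W_k)\leq(d-k)a_k\leq(d-k)\gamma_k,
\end{align*}
as required.
\end{IEEEproof}

\end{document}
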